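\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stationary Nash Equilibria in General-Sum Markov Games:\\ A Tight Approximation Scheme Under Concentrability}
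\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stationary equilibria of Markov games are $\PPAD$-hard to approximate, and the search for tractable classes has concentrated on restricting the rewards and the players who control the state. We show that a bound on the \emph{concentrability} $\kappa$ of the transition kernel is enough by itself. For a fixed number of players and actions and a fixed discount factor, we compute a stationary $\eps$-Nash equilibrium of any general-sum Markov game $\cG$ in expected time $\exp(\widetilde O(\kappa/\eps^2))\cdot\poly(|\cG|)$. For fixed $\kappa$ and $\eps$, the dependence on the number of actions is quasi-polynomial, as it is for bimatrix games. It is polynomial for coarse correlated equilibria, and for Nash equilibria of zero-sum polymatrix Markov games. The exponent $\kappa/\eps^2$ is optimal up to logarithmic factors under the exponential-time and PCP hypotheses for $\PPAD$.

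Our lower bounds hold for three-player zero-sum polymatrix games with a \emph{single controller}. Consequently, the claim of \citet{APFS24} that a single controller and equilibrium collapse suffice for efficient computation is false unless $\PPAD=\FP$. We locate the gap in its proof and give a two-state game in which optimistic policy gradient stays bounded away from equilibrium forever.
\end{abstract}

\section{Introduction}

Markov games \citep{Shapley53} are the standard model of multiagent reinforcement learning. Their most basic solution concept is the \emph{stationary} Nash equilibrium (NE), in which behavior depends only on the current state. Such equilibria always exist \citep{Fink64}, but they appear to be much harder to find than their normal-form counterparts. A bimatrix game can be solved to constant accuracy in quasi-polynomial time \citep{LMM03}, and its coarse correlated equilibria (CCE) are described by a linear program. In two-player Markov games, even a stationary CCE is $\PPAD$-hard to find at constant accuracy \citep{DGZ23}; see also \citet{JMS23}.

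It is therefore important to know which Markov games escape this barrier. Most answers constrain the rewards, as in two-player zero-sum, potential and adversarial team games. \citet{APFS24} proposed a multi-player class defined by two conditions: one player controls all transitions, and the game exhibits \emph{equilibrium collapse}, meaning that the marginals of a CCE form an NE. Their leading example is the class of zero-sum polymatrix Markov games with a single controller. They stated that optimistic policy gradient finds stationary $\eps$-NE of such games in polynomial time.

In this paper we give a different answer, which places no restriction on the rewards. We also show that the two conditions above do not suffice.

\subsection{Our results}

Call a game $\kappa$-concentrable if there is a distribution $\nu$ on states such that $\sum_{s'}P(s'|s,a)^2/\nu(s')\le\kappa$ for all states $s$ and joint actions $a$. This holds when the next state has density at most $\kappa$ with respect to $\nu$, a common assumption in reinforcement learning \citep{Munos03,XJ21}. It also holds when the transition matrix has rank at most $\kappa$. Neither condition limits the number of states.

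\begin{theorem}[Informal; precise version in Corollary~\ref{cor:main}]
Fix the number of players, the number of actions and the discount factor. A stationary $\eps$-NE of any $\kappa$-concentrable general-sum Markov game $\cG$ can be computed in expected time $\exp(\widetilde O(\kappa/\eps^2))\cdot\poly(|\cG|)$.
\end{theorem}

The degree of the polynomial is an absolute constant, and the equilibrium condition holds from every starting state. The theorem comes from a general reduction of stationary equilibria to equilibria of normal-form games with prescribed payoffs. With $m$ actions per player and the other parameters fixed, the reduction gives time $m^{O(\log m)}\poly(|\cG|)$, which extends the theorem of \citet{LMM03} to concentrable Markov games. It gives polynomial time for stationary CCE, and hence for stationary NE under equilibrium collapse, with no need for a single controller. We are not aware of an earlier approximation scheme for either solution concept that relies on concentrability alone.

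Our second result shows that the dependence on $\kappa$ and $\eps$ is the right one, even in a very restricted class.

\begin{theorem}[Informal; precise version in Theorem~\ref{thm:hard}]
Consider three-player zero-sum polymatrix Markov games with a single controller and at most two actions per player. Computing a stationary $\eps$-NE is $\PPAD$-hard. Under the exponential-time and PCP hypotheses for $\PPAD$, it takes time $\exp(\widetilde\Omega(\kappa/\eps^2))$.
\end{theorem}

These games exhibit equilibrium collapse, so Theorem~1.1 of \citet{APFS24} would imply $\PPAD=\FP$. We complement this with two unconditional statements. A one-state example refutes the propositions on which that theorem rests (Proposition~\ref{prop:gap}). A two-state example shows that the proposed algorithm fails for every learning rate in $(0,1]$ (Theorem~\ref{thm:ogd}).

The lower bounds use a stage game of \citet{FKPP26}, who proved that stationary CCE are hard in general-sum games with a single controller. What we add is that this stage game can be made zero-sum polymatrix, together with the tradeoff between $\kappa$ and $\eps$ and the analysis of the dynamics.

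\section{Preliminaries on Markov Games}

\paragraph{Notation} Distances between vectors are in the maximum norm unless we say otherwise. The symbols $\widetilde O$ and $\widetilde\Omega$ hide polylogarithmic factors in their arguments. All inputs are rational, $\eps\in(0,1]$, and $|\cG|$ is the length of the input.

\paragraph{Markov games} A game has $n$ players and a finite state space $\cS$. Player $i$ has an action set $\cA_i$ of size at most $m$, and $\cA=\prod_i\cA_i$. When $a\in\cA$ is played in state $s$, player $i$ receives $R_i(s,a)\in[-1,1]$ and the game moves to $s'$ with probability $P(s'|s,a)$. With the remaining probability, which is at least $\zeta>0$, it stops. Discounting by $\gamma$ is the case $\zeta=1-\gamma$. We put $H=1/\zeta$. The initial distribution $\rho$ has full support.

A set of \emph{controllers} is a nonempty set $\cC$ of players such that $P(\cdot|s,a)$ depends on $a$ only through $(a_i)_{i\in\cC}$. We write
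\[
k=|\cC|,\qquad \cP_s=\{P(\cdot|s,a):a\in\cA\},\qquad M=\max_s|\cP_s|\le m^k .
\]
The elements of the sets $\cP_s$ are called \emph{rows}.

\paragraph{Policies and values} A stationary policy $\pi$ assigns a distribution $\pi_s\in\Delta(\cA)$ to each state. It is a \emph{product} policy if each $\pi_s$ is a product distribution. The value $V_i^\pi(s)\in[-H,H]$ is the expected total reward of player $i$ from $s$. Let
\[
\Gap_i^\pi(s)=\max_{\pi_i'}V_i^{\pi_i',\pi_{-i}}(s)-V_i^\pi(s),
\]
where $\pi_{-i}$ is the marginal policy of the other players. The maximum is attained by a stationary $\pi_i'$ that does not depend on $s$.

\begin{definition}
A stationary policy $\pi$ is an \emph{$\eps$-perfect CCE} if $\Gap_i^\pi(s)\le\eps$ for all $i$ and $s$. It is an \emph{$\eps$-CCE} if $\E_{s\sim\rho}\Gap_i^\pi(s)\le\eps$ for all $i$. When $\pi$ is a product policy, we say \emph{$\eps$-perfect NE} and \emph{$\eps$-NE}.
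\end{definition}

\paragraph{Zero-sum polymatrix Markov games} Here the players are the vertices of a graph, $R_i(s,a)=\sum_{j\sim i}R_{ij}(s,a_i,a_j)$, and $\sum_iR_i(s,a)=0$. In each state, the transition depends on the action of one member of $\cC$ \citep{KP23}. These games are given by their edge and transition tables, so $n$ may be large. All other games are given by full tables.

\section{An Approximation Scheme Under Concentrability}
\label{sec:alg}

We begin with the parameter that governs the running time.

\begin{definition}
The \emph{concentrability} of $\cG$ is
\[
\kappa(\cG)=\max\Big\{1,\ \inf_\nu\ \max_{s\in\cS,\,p\in\cP_s}\ \sum_{s'}\frac{p(s')^2}{\nu(s')}\Big\},
\]
where $\nu$ ranges over distributions with full support.
\end{definition}

\begin{proposition}\label{prop:kappa}
We have $\kappa(\cG)\le C$ for $C\ge1$ if all rows are at most $C\nu$ for some distribution $\nu$, or if the rows span a space of dimension at most $C$. In any game, one can compute in polynomial time a distribution $\nu$ with full support and a positive integer $\kappa\le4\kappa(\cG)$ such that $\sum_{s'}p(s')^2/\nu(s')\le\kappa$ for all rows $p$.
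\end{proposition}

We fix such a pair $(\nu,\kappa)$ for the rest of the section.

A \emph{table} at state $s$ is a family $\theta=(\theta_i)_{i\in\cC}$ of functions $\theta_i:\cP_s\to[1-H,H-1]$. It serves as an estimate of the controllers' continuation values. The \emph{stage game} $G_s^\theta$ is the normal-form game in which player $i$ receives
\[
R_i(s,a)+\theta_i\big(P(\cdot|s,a)\big)\ \text{ if } i\in\cC,\qquad R_i(s,a)\ \text{ otherwise.}
\]
The \emph{payoff vector} of a distribution on $\cA$ lists the controllers' expected payoffs in this game. It lies in $[-H,H]^\cC$.

\begin{definition}\label{def:oracle}
An \emph{$\alpha$-stage oracle} for NE (respectively, CCE) receives a state $s$, a table $\theta$ and a target $z\in[-H,H]^\cC$. It either fails, or returns a $4\alpha$-NE (respectively, $4\alpha$-CCE) of $G_s^\theta$ whose payoff vector is within $4\alpha$ of $z$. It may not fail if, for some table $\theta'$ within $\alpha$ of $\theta$, the game $G_s^{\theta'}$ has an exact NE with payoff vector within $\alpha$ of $z$.
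\end{definition}

Our main technical result reduces the Markov game to this one-state problem.

\begin{theorem}\label{thm:reduction}
Let $\alpha=\eps\zeta/24$, and suppose an $\alpha$-stage oracle for NE (respectively, CCE) runs in time $J$ times a polynomial in the length of its input. There is a randomized algorithm that outputs an $\eps$-perfect NE (respectively, CCE) in expected time $E\cdot J\cdot\poly(|\cG|)$, where
\begin{equation}\label{eq:E}
E=\exp\left(O\Big(\frac{k\kappa}{\eps^2\zeta^4}\,\log\frac{2}{\eps\zeta}\,\log\frac{2kM\kappa}{\eps\zeta}\Big)\right).
\end{equation}
\end{theorem}

The factor $E$ does not depend on the number of states. To describe the algorithm, set
\[
\delta=\frac{\alpha^2}{4H^2\kappa},\qquad
\delta'=\frac{\alpha\delta}{4H},\qquad
T=\Big\lfloor\frac{\kappa H^2}{\alpha^2}\Big\rfloor,\qquad
\tau=\frac{\delta}{\lceil\log_2(2kM/\delta')\rceil}.
\]
The \emph{menu} of $(s,\theta)$ is the list of the oracle's answers over all targets in $(\alpha\mathbb Z\cap[-H,H])^\cC$. It has at most $K=(2H/\alpha+1)^k$ entries. It is nonempty, because $G_s^\theta$ has an NE. A state is \emph{heavy} if $\nu(s)>\tau$, and \emph{light} otherwise. The algorithm repeats the following trial until it succeeds.

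\begin{enumerate}
\item \emph{Guess.} For each $i\in\cC$ independently, draw $t$ uniformly from $\{0,\dots,T\}$. For $j=1,\dots,t$, draw a state $s_j\sim\nu$, a uniform row $p_j\in\cP_{s_j}$ and a uniform sign $\sigma_j$. Put $v_i=(\alpha/\kappa)\sum_{j\le t}\sigma_jp_j/\nu$, with coordinatewise division. Let $\theta_i(p)$ be $\ip{p}{v_i}$ clipped to $[1-H,H-1]$. For $w=(w_i)_{i\in\cC}$ with $w_i\in[-H,H]^\cS$, define
\[
\err_s(w)=\max_{i\in\cC,\ p\in\cP_s}|\ip{p}{w_i}-\theta_i(p)| .
\]
\item \emph{List.} Compute the menu of $(s,\theta)$ for every state. At each heavy state, select an entry uniformly at random.
\item \emph{Balance.} At each light state, choose a lottery over the menu so as to minimize
\[
\Psi(\bar w)=\sum_s\nu(s)\max\{\err_s(\bar w)-7\alpha,\,0\}.
\]
Here $\bar w(s)$ is the expected payoff vector of the entry selected at $s$. This is a linear program.
\item \emph{Round.} Draw from these lotteries independently. Let $w(s)$ be the payoff vector of the entry now selected at $s$.
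\item \emph{Repair.} At each state with $\err_s(w)>9\alpha$, replace the table by $\big(p\mapsto\ip{p}{w_i}\big)_{i\in\cC}$, and select any entry of the new menu. The vector $w$ is held fixed during this step.
\item \emph{Check.} The selected entries form a stationary policy. Compute its gaps by linear programming, and output it if they are all at most $\eps$.
\end{enumerate}

\paragraph{Proof sketch} The proof is in Appendix~\ref{app:alg}. Fix an exact equilibrium. A potential argument shows that $T$ well-chosen rows predict its continuation values on all states outside a set of $\nu$-mass $\delta'$. Step 1 finds such rows with a probability that does not depend on $|\cS|$.

Knowing the continuation values does not finish the job. Each stage game may have many equilibria, and we must select one per state so that the resulting payoffs reproduce the guess. Steps 2--4 make this selection. Each row depends only weakly on any one light state, so independent rounding nearly preserves the solution of the linear program.

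Some states remain inconsistent. Concentrability implies that \emph{every} row gives them small probability. They can therefore be solved again in Step 5 without disturbing the others, and this yields a guarantee from all states.

\medskip
It remains to supply the oracles.

\begin{lemma}\label{lem:oracles}
Let $\alpha=\eps\zeta/24$. There are $\alpha$-stage oracles
\begin{enumerate}
\item for NE in general-sum games, with $J=\min\{m^{n\ell},(\ell+1)^{nm}\}$ for some $\ell=O\big(n\log(2nm)/(\eps^2\zeta^4)\big)$;
\item for CCE in general-sum games, with $J=1$; and
\item for NE in zero-sum polymatrix Markov games, with $J=1$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:main}
Let $E$ be as in \eqref{eq:E}, and let $\ell$ be as in Lemma~\ref{lem:oracles}.
\begin{enumerate}
\item In any Markov game, an $\eps$-perfect NE can be computed in expected time \[E\cdot\min\{m^{n\ell},(\ell+1)^{nm}\}\cdot\poly(|\cG|).\] For fixed $n,m,\zeta$, this is $\exp(\widetilde O(\kappa/\eps^2))\poly(|\cG|)$. For fixed $n,\kappa,\zeta,\eps$, it is $m^{O(\log m)}\poly(|\cG|)$.
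\item In any Markov game, an $\eps$-perfect CCE can be computed in expected time $E\cdot\poly(|\cG|)$.
\item In a zero-sum polymatrix Markov game with any number of players, an $\eps$-perfect NE can be computed in expected time $E\cdot\poly(|\cG|)$.
\end{enumerate}
\end{corollary}

For fixed $k,\kappa,\zeta,\eps$ we have $E=\poly(m)$, so the last two algorithms run in polynomial time. The quasi-polynomial factor in the first item is essentially necessary already with one state, under the exponential-time hypothesis for $\PPAD$ \citep{Rubinstein16}.

\section{Lower Bounds in Markov Games with a Single Controller}
\label{sec:lower}

A \emph{path game} is a zero-sum polymatrix Markov game on the path $1-2-3$ of the following kind. Player 1 is the only controller. Players 1 and 2 have two actions each, and player 3 has one. The game on each edge is zero-sum, $\zeta\ge1/2$, and $\rho$ is uniform.

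\begin{theorem}\label{thm:hard}
There are constants $\lambda_0,c_0>0$ with the following property. Let $\lambda=\lambda(|\cS|)$ be a rational number, computable in time $\poly(|\cS|)$, with $|\cS|^{-1/2}\le\lambda\le\lambda_0$ for large $|\cS|$. Put $\kappa=4\lambda^2|\cS|$ and $\eps=c_0\lambda$. In path games of concentrability at most $\kappa$:
\begin{enumerate}
\item computing an $\eps$-perfect NE is $\PPAD$-hard, and so is computing an $(\eps/|\cS|)$-NE;
\item under Hypothesis~\ref{hyp}, computing an $\eps$-NE takes time $\exp(\widetilde\Omega(\kappa/\eps^2))$.
\end{enumerate}
The same statements hold for CCE.
\end{theorem}

Hypothesis~\ref{hyp} consists of the exponential-time and quasilinear PCP conjectures for $\PPAD$ of \citet{BPR16}. A proof of the latter has been announced by \citet{OpenAI26}.

The choice $\lambda=\lambda_0$ gives hardness at constant accuracy. The choice $\lambda\approx|\cS|^{-1/2}$ gives hardness at constant concentrability, so Corollary~\ref{cor:main} cannot be improved to a fully polynomial scheme unless $\PPAD$ has randomized polynomial-time algorithms. Throughout the range in between, the exponents of Corollary~\ref{cor:main} and Theorem~\ref{thm:hard} agree up to logarithmic factors.

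\paragraph{Proof sketch} In each state, player 2 has a small incentive to copy player 1, which player 1 pays for. Player 2's action also triggers a large payment from player 3, which is passed on to player 1. The controller's value in a state therefore records her own decision there. By comparing values of other states, she evaluates the gates of a circuit. Scaling the transitions by $\lambda$ scales the accuracy by $\lambda$ and the concentrability by $\lambda^2$. The details are in Appendix~\ref{app:lower}.

\paragraph{Equilibrium collapse does not suffice} Path games exhibit equilibrium collapse with constant one (Lemma~\ref{lem:collapse}). Their policy gradients can be computed in polynomial time, and their distribution mismatch coefficient is at most $|\cS|$. By the first item of Theorem~\ref{thm:hard}, Theorem~1.1 of \citet{APFS24} is false unless $\PPAD=\FP$.

The gap lies in their Propositions 4.3 and 4.5. These assert that zero-sum polymatrix games, and more generally games with equilibrium collapse, satisfy their Assumption 4.2: for all product policies $\pi^{(1)},\dots,\pi^{(T)}$, some product policy $\pi^\star$ has
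\begin{equation}\label{eq:regret}
\sum_{t=1}^T\sum_{i=1}^n\E_{s\sim\rho}\Big[V_i^{\pi_i^\star,\pi^{(t)}_{-i}}(s)-V_i^{\pi^{(t)}}(s)\Big]\ge0 .
\end{equation}
Both proofs treat the uniform mixture of the $\pi^{(t)}$ as a stationary correlated policy. However, the mixture draws $t$ once, whereas a stationary policy draws it again at every step, and the two have different values.

\begin{proposition}\label{prop:gap}
Condition \eqref{eq:regret} fails in a path game with one state, for a sequence of length two.
\end{proposition}

Their analysis of the generalized Minty property is not contradicted by our results. Neither is their Theorem 4.7, which takes \eqref{eq:regret} as a hypothesis.

\paragraph{Optimistic policy gradient} Let $Q_i^\pi(s,a_i)=\E_{a_{-i}\sim\pi_{-i,s}}[R_i(s,a)+\ip{P(\cdot|s,a)}{V_i^\pi}]$. Starting from $\pi^{(0)}=\hat\pi^{(1)}$, consider the updates
\begin{equation}\label{eq:ogd}
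\pi^{(t)}_{i,s}=\Pi\big(\hat\pi^{(t)}_{i,s}+\eta g^{(t-1)}_{i,s}\big),\qquad
\hat\pi^{(t+1)}_{i,s}=\Pi\big(\hat\pi^{(t)}_{i,s}+\eta g^{(t)}_{i,s}\big),\qquad
g^{(t)}_{i,s}=\omega^{(t)}_{i,s}\,Q_i^{\pi^{(t)}}(s,\cdot),
\end{equation}
where $\Pi$ is the Euclidean projection onto the simplex. In ordinary optimistic policy gradient, the weight $\omega^{(t)}_{i,s}$ is the expected number of visits to $s$ under $\pi^{(t)}$. The variant of \citet{APFS24} changes the controller's weights to $1$.

\begin{theorem}\label{thm:ogd}
There are a path game with two states and a nonempty open set of initial policies for which the following holds. For every $\eta\in(0,1]$ and every sequence of weights in $[1/2,1]$, no iterate of \eqref{eq:ogd} is a $10^{-9}$-NE. In this game, both versions of optimistic policy gradient have weights in $[1/2,1]$.
\end{theorem}

We have not tried to optimize the constant.

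\section{Further Related Work}

The hardness of stationary equilibria was established for turn-based games by \citet{DGZ23} and \citet{JMS23}, and sharpened by \citet{HN25}. \citet{FKPP26} extended it to CCE with a single controller. Our stage game agrees with their copy gadget with a decorrelation bonus, up to rescaling and a term that depends on the controller's action alone. The first item of Theorem~\ref{thm:hard} at constant $\lambda$ could also be derived from their construction, by rescaling one player's rewards and adding a passive third player.

Zero-sum polymatrix games \citep{CCDP16} were brought to the Markov setting by \citet{KP23} and \citet{PZO23}, who proved equilibrium collapse and computed nonstationary equilibria. \citet{Ma26} gives policy dynamics for the finite-horizon case. \citet{PZO23} also showed that stationary equilibria are tractable on stars controlled by their center, and hard on other networks through a reduction from games with two controllers. Other positive results cover two-player zero-sum games \citep{DFG20}, potential games \citep{LOPP22} and adversarial team games \citep{KAP23}.

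Transitions with densities have a long history. In control, \citet{Rust97} used them to solve Markov decision processes by sampling states. In game theory, they underlie existence theorems for general state spaces \citep{NR92,Duggan12,HS17}. Those proofs convexify the set of stage equilibrium payoffs, and the later ones use noise in the state to remove the resulting public randomization. Steps 3 and 4 of our algorithm are a finite analogue of that idea.

The algorithm also draws on several standard techniques. The potential argument for Step 1 is the one behind weak regularity \citep{FK99,TTV09}. Guessing a payoff vector and then solving a convex program is the approach of \citet{KT10}, \citet{ALSV13} and \citet{Barman15} to bimatrix games. Step 4 is randomized rounding \citep{RT87}, and the first oracle in Lemma~\ref{lem:oracles} is the sampling method of \citet{LMM03}.

\section{Conclusions and Future Work}

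We have shown that stationary equilibria of general-sum Markov games can be approximated efficiently when the transitions have bounded concentrability, and that the exponent $\kappa/\eps^2$ is essentially optimal. A single controller, even together with zero-sum separable rewards, does not remove this cost.

Several questions remain. Our algorithm is centralized and assumes a known model. Since $E$ does not depend on the number of states, it is natural to ask for a version that only samples the model and applies to continuous state spaces. We also do not know the best dependence of the exponent on $\zeta$ and on the number of controllers, or whether the same running time can be achieved deterministically.

\appendix

\section{Additional Preliminaries}

\paragraph{Local gaps} For a product policy $\pi$, the \emph{local gap} of player $i$ at $s$ is $\max_{a_i}Q_i^\pi(s,a_i)-V_i^\pi(s)$. It is nonnegative. It is at most $\Gap_i^\pi(s)$, because the player can deviate once and then return to $\pi_i$.

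\paragraph{Equilibrium collapse} The next fact is essentially due to \citet{KP23} and \citet{PZO23}.

\begin{lemma}\label{lem:collapse}
Let $\mu$ be a stationary policy in a zero-sum polymatrix Markov game, and let $\pi$ be the product of its marginals. Then $\sum_i\Gap_i^\pi(s)=\sum_i\Gap_i^\mu(s)$ for all $s$.
\end{lemma}

\begin{proof}
The rewards and transitions faced by a deviating player depend only on the individual marginals of the others. So the best-response values under $\mu$ and $\pi$ coincide. Under either policy, the players' values sum to zero.
\end{proof}

The gaps of $\pi$ are nonnegative. Hence an $\eps$-CCE yields an $n\eps$-NE, and likewise for perfect equilibria. The lemma also gives equilibrium collapse with constant one in the sense of Definition 4.4 of \citet{APFS24}.

\paragraph{Generalized circuits} A generalized circuit \citep{CDT09} has a set of nodes and a set of gates with distinct output nodes. An assignment $X$ of values in $[0,1]$ \emph{$\eps_0$-satisfies} a gate with output $v$ and inputs among $u,u'$ if the following holds.
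\begin{itemize}
\item For an arithmetic gate, $X_v$ is within $\eps_0$ of $f$ clipped to $[0,1]$. Here $f$ is one of $c$, $cX_u$, $X_u+X_{u'}$ and $X_u-X_{u'}$, with a constant $c\in[0,1]$.
\item For a comparison gate, $X_v\ge1-\eps_0$ if $X_{u'}-X_u>\eps_0$, and $X_v\le\eps_0$ if $X_u-X_{u'}>\eps_0$.
\item For an OR, AND or NOT gate, read values at least $1-\eps_0$ as true and values at most $\eps_0$ as false. Whenever these readings of the inputs determine the output, $X_v$ must read accordingly.
\end{itemize}
For some constant $\eps_0\in(0,1/4)$, finding an assignment that $\eps_0$-satisfies all gates is $\PPAD$-hard \citep{Rubinstein18,DFHM24}.

\begin{hypothesis}[\citealp{BPR16}]\label{hyp}
(i) Solving \textsc{End-of-Line} instances of length $N$ takes time $2^{\widetilde\Omega(N)}$, also for randomized algorithms. (ii) For some constants $\eps_0\in(0,1/4)$ and $\phi_0>0$, such instances reduce in polynomial time to generalized circuits of size $\widetilde O(N)$, where it suffices to $\eps_0$-satisfy all but a $\phi_0$ fraction of the gates.
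\end{hypothesis}

\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sec:alg}}
\label{app:alg}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
If $p\le C\nu$, then $\sum p(s')^2/\nu(s')\le C\sum p(s')\le C$, where the sums run over the support of $\nu$. A distribution $\nu$ without full support can be perturbed at arbitrarily small cost.

Suppose the rows span a space of dimension $d$. Choose rows $p_1,\dots,p_d$ spanning a parallelepiped of maximum volume. By Cramer's rule, every row is a combination of these with coefficients in $[-1,1]$. So every row is at most $p_1+\dots+p_d$, a nonnegative vector of mass at most $d$, and the first case applies.

Finally, averaging $\nu$ with the uniform distribution at most doubles the objective. On $\{\nu\ge1/(2|\cS|)\}$, the objective is convex and has polynomially bounded subgradients. The ellipsoid method therefore finds a $\nu$ of value at most $2\kappa(\cG)+1$. Let $\kappa$ be the least positive integer that bounds this value.
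\end{proof}

We prove Theorem~\ref{thm:reduction} through three lemmas. The first says that a policy is an equilibrium if it is nearly consistent with its tables.

\begin{lemma}\label{lem:verify}
Suppose that, for each $s$, the distribution $\pi_s$ is a $\beta$-CCE of $G_s^{\theta^s}$ with payoff vector $w(s)$. Suppose also that $|\ip{p}{w_i}-\theta^s_i(p)|\le\beta'$ for all $s$, all $p\in\cP_s$ and all $i\in\cC$. Then all gaps of $\pi$ are at most $(\beta+2\beta')H$.
\end{lemma}

\begin{proof}
Fix a player $i$ and a stationary deviation. Let $(r,P)$ and $(r',P')$ be the reward vector of $i$ and the transition matrix before and after the deviation. The matrices $(I-P)^{-1}$ and $(I-P')^{-1}$ are nonnegative and have row sums at most $H$.

If $i\notin\cC$, then $P'=P$ and $r'\le r+\beta$, so the gain is at most $\beta H$. If $i\in\cC$, the hypotheses give
\[
r+Pw_i\ge w_i-\beta',\qquad r'+P'w_i\le w_i+\beta+\beta'.
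\]
Thus $V_i^\pi-w_i=(I-P)^{-1}(r+Pw_i-w_i)\ge-\beta'H$. In the same way, the value of the deviation is at most $w_i+(\beta+\beta')H$.
\end{proof}

The second says that sets of small $\nu$-mass have little influence on any row.

\begin{lemma}\label{lem:small}
If $\nu(B)\le\delta$, then $2H\,p(B)\le\alpha$ for every row $p$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $p(B)^2\le\nu(B)\sum_{s'}p(s')^2/\nu(s')\le\delta\kappa=\alpha^2/(4H^2)$.
\end{proof}

Fix an exact perfect NE $\pi^\star$, which exists by \citet{Fink64}. Let $V^\star=(V_i^{\pi^\star})_{i\in\cC}$. The third lemma analyzes the guess.

\begin{lemma}\label{lem:guess}
Let $B_0=\{s:\err_s(V^\star)>\alpha\}$ and $q=\delta'/(2kM)$. After Step 1, we have $\nu(B_0)\le\delta'$ with probability at least $\big(q^T/(T+1)\big)^k$.
\end{lemma}

\begin{proof}
Fix $i\in\cC$ and write $V=V_i^\star$. Imagine that all $T$ triples $(s_j,p_j,\sigma_j)$ are drawn, independently of $t$. Let $v^0=0,v^1,\dots,v^T$ be the partial sums.

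Call a triple $(s,p,\sigma)$ with $p\in\cP_s$ \emph{violating} for $v$ if $\sigma\ip{p}{V-v}>\alpha$. Call $v$ \emph{accurate} if the states that occur in its violating triples have $\nu$-mass at most $\delta'/k$.

Let $\|u\|_\nu^2=\sum_s\nu(s)u(s)^2$. We have $\|p/\nu\|_\nu^2\le\kappa$, so a violating triple satisfies
\[
\Big\|V-v-\frac{\alpha\sigma}{\kappa}\frac p\nu\Big\|_\nu^2
\le\|V-v\|_\nu^2-\frac{2\alpha}{\kappa}\,\sigma\ip{p}{V-v}+\frac{\alpha^2}{\kappa}
<\|V-v\|_\nu^2-\frac{\alpha^2}{\kappa}.
\]
Since $\|V\|_\nu^2\le H^2$, no sequence of more than $T$ violating steps can start at $0$.

If $v^{j-1}$ is not accurate, then the $j$th triple is violating with conditional probability at least $q$. So, with probability at least $q^T$, every one of the $T$ draws that is made before an accurate vector appears is violating. On this event, one of $v^0,\dots,v^T$ is accurate. Otherwise, all $T$ steps would be violating and a further violating step would be available.

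The index $t$ is that of the first accurate vector with conditional probability $1/(T+1)$. Clipping does not increase the error, because $|\ip{p}{V}|\le(1-\zeta)H=H-1$. The controllers are treated independently, and their $k$ exceptional sets have total mass at most $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Step 6 ensures that any output is correct. We bound the probability that a trial succeeds. Condition on $\nu(B_0)\le\delta'$, and note that $\delta'\le\delta$.

\emph{A good selection exists.} Let $s\notin B_0$. The table $\theta_i'(p)=\ip{p}{V_i^\star}$ is within $\alpha$ of $\theta$ on $\cP_s$. By the Bellman optimality conditions, $\pi_s^\star$ is an exact NE of $G_s^{\theta'}$ with payoff vector $V^\star(s)$. For players outside $\cC$, this uses that their continuation values do not depend on their own actions.

Rounding $V^\star(s)$ toward zero gives a target on which the oracle cannot fail. Hence the menu at $s$ has an entry with payoff vector $w^\circ(s)$ within $5\alpha$ of $V^\star(s)$. For $s\in B_0$, let $w^\circ(s)$ be the payoff vector of an arbitrary entry. By Lemma~\ref{lem:small}, every row $p$ and every $i\in\cC$ satisfy
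\[
|\ip{p}{w_i^\circ-V_i^\star}|\le5\alpha+2H\,p(B_0)\le6\alpha .
\]
So $\err_s(w^\circ)\le7\alpha$ outside $B_0$. The error never exceeds $2H$, and therefore $\Psi(w^\circ)\le2H\delta'$.

\emph{Listing and balancing.} There are at most $1/\tau$ heavy states. With probability at least $K^{-1/\tau}$, Step 2 selects the entries just described at all of them. Condition on this event too. Then $w^\circ$ is feasible in Step 3, so the optimum satisfies $\Psi(\bar w)\le2H\delta'$. By Markov's inequality,
\begin{equation}\label{eq:balance}
\nu\{s:\err_s(\bar w)>8\alpha\}\le2H\delta'/\alpha .
\end{equation}

\emph{Rounding.} Fix a row $p$ and a controller $i$. The quantity $\ip{p}{w_i-\bar w_i}$ is a sum of independent mean-zero terms, one for each light state $s'$. The term for $s'$ lies in an interval of length $2Hp(s')$. Moreover,
\[
\sum_{s'\text{ light}}p(s')^2\le\tau\sum_{s'}\frac{p(s')^2}{\nu(s')}\le\tau\kappa .
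\]
Hoeffding's inequality and the choice of $\tau$ give
\[
\Pr\big[|\ip{p}{w_i-\bar w_i}|>\alpha\big]\le2\exp\Big(-\frac{\alpha^2}{2H^2\kappa\tau}\Big)=2e^{-2\delta/\tau}\le\frac{\delta'}{kM}.
\]
Consider the states $s$ at which such a deviation occurs for some $p\in\cP_s$ and some $i\in\cC$. Their expected $\nu$-mass is at most $\delta'$. So their mass is at most $2\delta'$ with probability at least $1/2$. In that case, by \eqref{eq:balance}, the set $B=\{s:\err_s(w)>9\alpha\}$ satisfies
\[
\nu(B)\le2H\delta'/\alpha+2\delta'\le4H\delta'/\alpha=\delta .
\]

\emph{Repair.} The new tables in Step 5 are valid, since $|\ip{p}{w_i}|\le H-1$. Let $w'(s)$ be the payoff vector of the final entry at $s$, computed with the final table at $s$. The vectors $w'$ and $w$ differ only on $B$. Lemma~\ref{lem:small} gives $|\ip{p}{w_i'-w_i}|\le\alpha$ for all rows $p$.

It follows that $\ip{p}{w_i'}$ is within $10\alpha$ of the final table at states outside $B$, and within $\alpha$ of it at states in $B$. Apply Lemma~\ref{lem:verify} with $\beta=4\alpha$ and $\beta'=10\alpha$. All gaps are at most $24\alpha H=\eps$, so the trial succeeds. If the oracle returns product distributions, the output is a product policy.

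\emph{Running time.} A trial succeeds with probability at least
\[
\tfrac12\,\big(q^T/(T+1)\big)^k\,K^{-1/\tau}.
\]
Both $T$ and $1/\delta$ are $O(\kappa/(\eps^2\zeta^4))$. Both $\log(1/q)$ and $\delta/\tau$ are $O(\log(2kM\kappa/(\eps\zeta)))$. Finally, $\log K=O(k\log(2/(\eps\zeta)))$. So the expected number of trials is bounded by a quantity of the form \eqref{eq:E}. A trial makes at most $2K|\cS|$ oracle calls, and its remaining work takes expected time $\poly(|\cG|,K,T)$. The factors involving $K$ and $T$ are absorbed into $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracles}]
Suppose that the condition in Definition~\ref{def:oracle} holds, and let $x$ be the exact NE of $G_s^{\theta'}$ that it provides. Then $x$ is a $2\alpha$-NE of $G_s^\theta$, and its payoff vector there is within $2\alpha$ of $z$.

\emph{Item 1.} Enumerate the product distributions whose marginals have probabilities that are multiples of $1/\ell$. There are at most $\min\{m^{n\ell},(\ell+1)^{nm}\}$ of them. Return any one that meets the output requirement.

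To see that one does, sample $\ell$ actions independently from each $x_i$, and let $\hat x$ be the product of the empirical distributions. Consider each player's payoff under $\hat x$ and under each pure deviation from $\hat x$. These are at most $n(m+1)$ random variables. The mean of each is the corresponding payoff under $x$, and changing one sample changes it by at most $2H/\ell$.

By McDiarmid's inequality, each deviates from its mean by more than $\alpha$ with probability at most $2\exp(-\alpha^2\ell/(2nH^2))$. For a suitable $\ell=O(nH^2\log(2nm)/\alpha^2)$, there is an outcome in which none does. That $\hat x$ is a $4\alpha$-NE with payoff vector within $3\alpha$ of $z$.

\emph{Item 2.} The output requirement is a system of linear inequalities on $\Delta(\cA)$, and $x$ satisfies it.

\emph{Item 3.} Let $c$ be the player who controls state $s$, and view each $\theta_i$ as a function of $a_c$. Extend $R_i$ and $\theta_i$ to mixed actions by taking expectations, and suppress $s$. We seek mixed actions $(y_i)$ and numbers $(r_i)$ with $\sum_ir_i=0$ and
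\begin{align*}
R_i(a_i,y_{-i})&\le r_i &&(i\ne c,\ a_i\in\cA_i),\\
R_c(a_c,y_{-c})+\theta_c(a_c)&\le r_c+\theta_c(y_c)+2\alpha &&(a_c\in\cA_c),\\
|r_i+\theta_i(y_c)-z_i|&\le2\alpha &&(i\in\cC).
\end{align*}
These constraints are linear because the rewards are separable. They hold for $y=x$ and $r_i=R_i(x)$. Indeed, the table does not affect the incentives of any player other than $c$.

Given any solution, put $e_i=r_i-R_i(y)$. Averaging the first two constraints over $y_i$ gives $e_i\ge0$ for $i\ne c$, and $e_c\ge-2\alpha$. Since $\sum_ie_i=0$, we obtain $e_i\in[0,2\alpha]$ for $i\ne c$, and $e_c\in[-2\alpha,0]$. Hence no player can gain more than $2\alpha$, and the payoff vector of $y$ is within $4\alpha$ of $z$.
\end{proof}

Corollary~\ref{cor:main} follows by combining Theorem~\ref{thm:reduction} with Lemma~\ref{lem:oracles}.

\subsection{Proofs from Section~\ref{sec:lower}}
\label{app:lower}

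Both theorems use the same construction. For each state $s$, let $L_s(y)=\beta_s+\sum_{s'}W_{ss'}y_{s'}$ be an affine form with $|\beta_s|+\sum_{s'}|W_{ss'}|\le2$. Choose positive parameters
\[
\xi\le1/10,\qquad\lambda\le\xi/40,\qquad\delta\le\xi\lambda/8 .
\]
(This $\delta$ is unrelated to the one in Section~\ref{sec:alg}.) Players 1 and 2 choose $a,b\in\{-1,1\}$, respectively. Define
\[
R_1=\tfrac12\big(b+\tfrac12\lambda\beta_sa-\delta ab\big),\qquad
R_2=\tfrac12b-R_1,\qquad
R_3=-\tfrac12b,\qquad
P(s'|s,a)=\lambda\max\{aW_{ss'},0\}.
\]
Thus player 2 pays $R_1$ to player 1, and player 3 pays $b/2$ to player 2. All rewards lie in $[-1,1]$, and each row has mass at most $2\lambda$. With uniform $\rho$, this is a path game. Taking $\nu$ uniform shows that its concentrability is at most $\max\{1,4\lambda^2|\cS|\}$.

For a product policy $\pi$, let $x_s$ and $y_s$ be the means of $a$ and $b$ at state $s$. Let $D_{i,s}=Q_i^\pi(s,1)-Q_i^\pi(s,-1)$.

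\begin{lemma}\label{lem:threshold}
For every product policy and every state $s$,
\begin{equation}\label{eq:adv}
\Big|\frac2\lambda D_{1,s}-L_s(y)\Big|\le\frac\xi2,\qquad D_{2,s}=\delta x_s .
\end{equation}
If both local gaps at $s$ are at most $\xi\delta/4$, and $\sigma L_s(y)\ge\xi$ for a sign $\sigma$, then $\sigma y_s\ge1-\xi$.
\end{lemma}

\begin{proof}
Let $v=2V_1^\pi$. Twice the expected reward of player 1 at $s$ is within $2\lambda$ of $y_s$. Hence $\|v\|_\infty\le(1+2\lambda)/(1-2\lambda)\le3/2$, and $|v_s-y_s|\le2\lambda+3\lambda=5\lambda$. Since $P(s'|s,1)-P(s'|s,-1)=\lambda W_{ss'}$,
\[
\frac2\lambda D_{1,s}=\beta_s+\sum_{s'}W_{ss'}v_{s'}-\frac{2\delta}{\lambda}y_s .
\]
This differs from $L_s(y)$ by at most $10\lambda+2\delta/\lambda\le\xi/2$. Player 2 does not affect the transitions, which gives the formula for $D_{2,s}$.

Now suppose $\sigma L_s(y)\ge\xi$. Then $\sigma D_{1,s}\ge\lambda\xi/4\ge2\delta$. The local gap of player 1 equals $|D_{1,s}|(1-\sigma x_s)/2$, so $1-\sigma x_s\le\xi/4$. In particular, $\sigma x_s\ge1/2$. The local gap of player 2 is then at least $\delta(1-\sigma y_s)/4$, and the claim follows.
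\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a generalized circuit with accuracy $\eps_0$, and discard the nodes that occur in no gate. Create one state per node, and write $X_s=(1+y_s)/2$. Fix a rational constant $\xi\le\min\{\eps_0/2,1/16\}$. Put $\lambda_0=\xi/40$ and $\delta=\xi\lambda/8$. Define $L_v$ according to the gate with output $v$:
\[
\begin{array}{ll@{\qquad}ll}
\text{arithmetic:}&(f-X_v)/2,&\text{comparison:}&X_{u'}-X_u,\\[2pt]
\text{OR:}&(X_u+X_{u'}-5/8)/2,&\text{AND:}&(X_u+X_{u'}-11/8)/2,\\[2pt]
\text{NOT:}&1/2-X_u,&\text{no gate:}&0 .
\end{array}
\]
As a function of $y$, each form satisfies the required bound on its coefficients.

We claim that $X$ $\eps_0$-satisfies the gate with output $v$ whenever both local gaps at $v$ are at most $g=\xi\delta/4=\xi^2\lambda/32$.

For a comparison or Boolean gate, each premise of the gate forces $|L_v|\ge\xi$ with the appropriate sign. Lemma~\ref{lem:threshold} then places $X_v$ within $\xi/2$ of the required bit.

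For an arithmetic gate, let $\bar f$ be $f$ clipped to $[0,1]$. If $|f-X_v|\le2\xi$, then $|\bar f-X_v|\le2\xi\le\eps_0$. If $f>X_v+2\xi$, the lemma gives $X_v\ge1-\xi/2$, while $\bar f\in[X_v,1]$. The remaining case is symmetric. This proves the claim.

If $c_0\le\xi^2/32$, all local gaps of an $\eps$-perfect NE are at most $g$, so all gates are satisfied. Since $\rho$ is uniform, an $(\eps/|\cS|)$-NE is an $\eps$-perfect NE. This proves the first item.

In an $\eps$-NE, the sum of the two local gaps is at most $2\eps$ on average over the states. So at most a $2\eps/g=64c_0/\xi^2$ fraction of the states have a local gap above $g$. There are at least $|\cS|/3$ gates, and their outputs are distinct. Therefore at most a $192c_0/\xi^2$ fraction of the gates are violated. This is below $\phi_0$ for a small constant $c_0$.

By Hypothesis~\ref{hyp}, finding such an equilibrium takes time $2^{\widetilde\Omega(|\cS|)}$. The second item follows because $\kappa/\eps^2=4|\cS|/c_0^2$. We take $\xi$ small enough for the values of $\eps_0$ in both items. By Lemma~\ref{lem:collapse}, dividing $c_0$ by three gives the statements for CCE.
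\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take one state, with $R_1=b/2-ab/8$, $R_2=ab/8$ and $R_3=-b/2$. The game continues with probability $1/2$ if $a=1$, and it stops if $a=-1$.

At $(a,b)=(1,1)$, player 1 has value $3/4$, and switching gives her $5/8$. At $(-1,-1)$, she has value $-5/8$, and switching gives her $-3/4$. Player 2 strictly prefers to match $a$. So both profiles are NE.

Take them as $\pi^{(1)}$ and $\pi^{(2)}$. For any $\pi^\star$, every term in \eqref{eq:regret} is nonpositive. At least one of the two terms of player 2 is negative, since $\pi_2^\star$ cannot equal both pure actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ogd}]
Use the construction with two states, $\xi=1/10$, $\lambda=1/400$, $\delta=10^{-7}$, and
\[
L_1(y)=\tfrac34y_1-y_2,\qquad L_2(y)=y_1+\tfrac34y_2 .
\]
The map $L$ commutes with the rotation $O(y_1,y_2)=(-y_2,y_1)$, which is a signed permutation of the coordinates. Each state is visited at least $1/2$ times in expectation, and the expected total number of visits is at most $1/(1-2\lambda)<3/2$. This proves the claim about the weights.

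\emph{Equilibria have small $y$.} Suppose that $\|y\|_\infty\ge1/2$ and that all local gaps are at most $\delta/40$. Since $\|L(y)\|_2=\frac54\|y\|_2$, some state has $|L_s(y)|\ge1/10$. By Lemma~\ref{lem:threshold}, $|y_s|\ge0.9$. By rotational symmetry, we may assume $y_2\ge0.9$.

Then $L_1\le-0.15$, so $y_1\le-0.9$. In turn $L_2\le-0.15$, so $y_2\le-0.9$, a contradiction. Hence every product policy with $\|y\|_\infty\ge1/2$ has a local gap above $\delta/40$. As $\rho$ is uniform and $\delta/80>10^{-9}$, such a policy is not a $10^{-9}$-NE.

It remains to show that $\|y^{(t)}\|_\infty\ge1/2$ for all $t$ whenever $y_1^{(0)}>0.1$ and $y_2^{(0)}>0.95$. The initial $x^{(0)}$ is arbitrary.

\emph{The controller tracks the sign of $L$.} In terms of means, each projected step in \eqref{eq:ogd} adds $\eta\omega D_{i,s}$ and clips the result to $[-1,1]$. Put $h=\eta\delta$ and $N=\lceil160/(\eta\lambda)\rceil$. By \eqref{eq:adv}, both $y^{(t)}$ and $\hat y^{(t+1)}$ are within $h$ of $\hat y^{(t)}$. Also, $(N+1)h\le1/100$.

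Let $t>N$, and suppose $\sigma L_s(\hat y^{(t)})\ge1/8$. For $t-N\le j<t$, the vector $y^{(j)}$ is within $1/100$ of $\hat y^{(t)}$. So $\sigma L_s(y^{(j)})\ge1/10$, and \eqref{eq:adv} gives $\sigma D_{1,s}^{(j)}\ge\lambda/40$. Each of these $N$ steps moves $\hat x_s$ toward $\sigma$ by at least $\eta\lambda/80$, until it arrives there. Hence $\hat x_s^{(t)}=\sigma$. The optimistic step points the same way, so $x_s^{(t)}=\sigma$.

We have shown the following rule, which is invariant under $O$.
\begin{quote}
For $t>N$, if $\sigma L_s(\hat y^{(t)})\ge1/8$, then $\hat y_s$ moves in direction $\sigma$ by an amount in $[h/2,h]$, subject to clipping. In all cases, it moves by at most $h$.
\end{quote}

\emph{The orbit circles forever.} Let $\Sigma=\{y\in[-1,1]^2:y_1\ge0,\ y_2\ge0.9\}$. The first $N$ steps move $\hat y$ by at most $1/100$, so it lies in $\Sigma$ up to time $N+1$.

Suppose $\hat y\in\Sigma$ at some time after $N$. As long as $\hat y_1\ge-0.55$ and $\hat y_2\ge0.9$, we have $L_1\le-0.15$ and $L_2\ge1/8$. Thus $\hat y_1$ falls and $\hat y_2$ does not. After finitely many steps, $\hat y_1<-0.55$ and $\hat y_2\ge0.9$.

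From then on, $L_1\le-1/8$ as long as $\hat y_1\le-0.55$ and $\hat y_2\ge0$. The first coordinate needs at most $0.7/h+1$ further steps to reach $-0.9$. During these steps $\hat y_2\ge0.9-0.7-h>0$, so the condition persists. The iterate therefore enters $O\Sigma=\{y\in[-1,1]^2:y_1\le-0.9,\ y_2\ge0\}$. Along the way, $\|\hat y\|_\infty\ge0.55$.

By symmetry, the argument repeats from $O\Sigma$, $O^2\Sigma$, and so on. Thus $\|y^{(t)}\|_\infty\ge0.55-h\ge1/2$ for every $t$.
\end{proof}

\end{document}
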